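\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathcal C}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\td}{\operatorname{trdeg}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf RELATIVISTIC CALOGERO--MOSER SYSTEMS}
\centerline{\large\bf ARE CRYSTALLOGRAPHIC}

\vskip 8mm

\begin{quote}\small
Every finite reflection group $W$ has a quantum Calogero--Moser system. When $W$ is a Weyl group, this system is a limit of a relativistic one, that is, of a family of commuting difference operators. We prove the converse: if $W$ is irreducible of rank $n\ge 2$ and the couplings are not integral, then a relativistic deformation can exist, even formally, only if $W$ is a Weyl group. This excludes $H_3$, $H_4$, the non-crystallographic dihedral groups and all non-real reflection groups, together with the elliptic systems attached to the latter. More generally, we let the Hamiltonians depend on the momenta through an arbitrary commutative algebraic group. We show that their symbols always descend to a group isogenous to $\cc^n$, where $\cc$ is the additive group, the multiplicative group or an elliptic curve, and that $W$ is defined over $\End(\cc)\otimes\Q$.
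\end{quote}

\vskip 4mm

Let $W$ be a finite group generated by reflections. The invariant polynomials in its Dunkl operators form the rational Calogero--Moser system, see [He] for real groups and [DO] for complex ones. Etingof, Felder, Ma and Veselov [EFMV] constructed elliptic versions of this system for complex crystallographic groups. On the other hand, the difference operators of Ruijsenaars [Ru], Macdonald [Ma] and Cherednik [Ch] are built from an affine root system. Whether the other reflection groups have difference operators of their own has, as far as we know, remained open. The absence of a root lattice does not decide the matter. One can use the steps in any finitely generated $W$-stable subgroup of the space, and the free system, at zero coupling, does have such deformations for every $W$.

The closest earlier results known to us assume the group to be classical. Thus [OS] classifies the integrable potentials, and [BB] studies the functional equation to which the ansatz of [Ru] leads. Fring and Korff [FK] obtained classical non-relativistic systems of non-crystallographic type by reduction from crystallographic ones. We make no ansatz for the coefficients, and we do not assume the operators to be $W$-invariant. The proof examines the poles of a formal wave function, regarded as a function on the algebraic group of momenta. The poles lie on divisors. Unless the symbols are very special, their order along each divisor is bounded, and this forces the coupling to be integral.

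\vskip 5mm
{\bf 1. Main results.}

{\bf 1.1.} Let $V$ be a complex vector space of dimension $n\ge2$, and $\mm$ the field of meromorphic functions on a ball centred at $0\in V$. Fix a finite set $R\subset V^*\setminus\{0\}$ of pairwise non-proportional linear forms. The hyperplanes $\{\alpha=0\}$, $\alpha\in R$, are called {\it walls}. We say that $R$ is {\it irreducible} if it spans $V^*$ and does not lie in the union of two complementary proper subspaces.

By a {\it Calogero--Moser system} we mean $n$ commuting differential operators
$$L_i=P_i(\partial)+\sum_{j=1}^{d_i}L_{ij}(x,\partial),\qquad i=1,\dots,n,$$
of the following kind. The $P_i$ are homogeneous polynomials on $V^*$, of degrees $d_i>0$, whose only common zero is $0$. The term $L_{ij}$ is homogeneous of degree $d_i-j$ in $\partial$, with coefficients in $\mm$ written on the left. For each $\alpha\in R$, the coefficients of $\alpha^jL_{ij}$ are regular at the generic point of the wall $\{\alpha=0\}$ and constant along it. We put
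$$L_i^\alpha=P_i(\partial)+\sum_j\alpha^{-j}\cdot(\alpha^jL_{ij})|_{\alpha=0}\,.$$
The wall is called {\it transparent} if, for generic $p\in V^*$, the equations $L_i^\alpha\psi=P_i(p)\psi$ have a common solution
$$\psi=\alpha(x)^{\gamma}\,q\bigl(1/\alpha(x)\bigr)\,e^{p(x)},\eqno(1.1.1)$$
where $\gamma\in\C$ and $q$ is a non-zero polynomial.

{\bf 1.2.} Let $G$ be a connected commutative complex algebraic group. Suppose given an embedding $V^*\subset\g=\Lie G$ such that $\exp V^*$ is Zariski dense in $G$. Write $\oo$ for the local ring of the algebraic variety $G$ at the identity. By means of $\exp$, we regard $\oo$ as a ring of germs of functions of $p\in V^*$. It is stable under differentiation in $p$. The space $(\mm\otimes\oo)[[\e]]$ is an associative algebra with product
$$a\circ b=\sum_\nu\frac{\e^{|\nu|}}{\nu!}\,\partial_p^\nu a\cdot\partial_x^\nu b.\eqno(1.2.1)$$
Expanding in powers of $p$ and substituting $p=\e\partial$ embeds this algebra into the algebra of power series in $\e$ whose coefficients are differential operators.

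The main example is as follows. Let $\Lambda\subset V$ be a finitely generated subgroup which spans $V$. It need not be discrete. Take the torus $G=\operatorname{Hom}(\Lambda,\C^\times)$. Then our algebra contains all the {\it difference operators}, that is, the finite sums
$$\sum_{\lambda\in\Lambda}a_\lambda(x,\e)\,e^{\e\partial_\lambda},\qquad a_\lambda\in\mm[[\e]].\eqno(1.2.2)$$
Other choices of $G$ give differential-difference operators, or operators which depend on the momenta through elliptic or abelian functions, cf. [BMMM].

{\bf Definition 1.3.} A {\it deformation over $G$} of the system $L_1,\dots,L_n$ is a collection of commuting elements $H_i=\sum_{j\ge0}\e^jH_{ij}(x,p)$ of $(\mm\otimes\oo)[[\e]]$ such that:

(1.3.1) $H_{i0}$ is holomorphic at $x=0$.

(1.3.2) $H_{ij}$ has a pole of order at most $j$ along each wall.

(1.3.3) $H_i(x,\e\partial)=\e^{d_i}L_i+O(\e^{d_i+1})$.

The functions $F_i(p)=H_{i0}(0,p)\in\oo$ are the {\it free symbols}. The deformation is {\it relativistic} if the $H_i$ are of the form (1.2.2).

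Condition (1.3.3) is the non-relativistic limit. Conditions (1.3.1--2) hold for the operators of [Ru], [Ma], [Ch], whose coefficients are built from factors behaving like $1+k\e/(\alpha(x)+l\e)$. By Cauchy's inequality, (1.3.2) holds whenever, near some point of each wall, the $a_\lambda$ are holomorphic and bounded in a region $|\e|<c\,|\alpha(x)|$.

For a connected 1-dimensional algebraic group $\cc$, put $\F_\cc=\End(\cc)\otimes\Q$. The action on $\Lie\cc$ makes it a subfield of $\C$. It equals $\C$ for the additive group and $\Q$ for the multiplicative group. For an elliptic curve it is $\Q$ or an imaginary quadratic field.

{\bf Theorem 1.4.} {\it Assume that $R$ is irreducible and that no wall is transparent. Then, for any deformation over $G$, there is a connected algebraic subgroup $N\subset G$ with the following properties.}

(i) {\it The free symbols are $N$-invariant, and the map $V^*\to\Lie(G/N)$ is bijective.}

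(ii) {\it There are a 1-dimensional group $\cc$ and an isogeny $\cc^n\to G/N$ such that, in the resulting coordinates on $V^*$, every $\alpha\in R$ is proportional to a vector in $\F_\cc^{\,n}$.}

{\bf 1.5.} Let now $W\subset GL(V)$ be a finite group generated by complex reflections, and let the walls be its reflecting hyperplanes. The pointwise stabilizer $W_\alpha$ of a wall is cyclic, of order $m_\alpha$. For $j\in\Z/m_\alpha$, let $e_{\alpha,j}\in\C[W_\alpha]$ be the projector onto the functions which transform as $\alpha^j$. Given $W$-invariant couplings $k_{\alpha,j}\in\C$ with $k_{\alpha,0}=0$, one has the Dunkl operators [DO]
$$\nabla_\xi=\partial_\xi+\sum_{\alpha\in R}\frac{\alpha(\xi)}{\alpha(x)}\sum_jm_\alpha k_{\alpha,j}\,e_{\alpha,j},\qquad\xi\in V.\eqno(1.5.1)$$
The {\it radial part} of $\sum_wA_w\,w$, where the $A_w$ are differential or difference operators, is $\sum_wA_w$.

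Let $P_1,\dots,P_n$ be basic invariants of $W$. A system is {\it of type} $(W,k)$ if $L_i$ is the radial part of $P_i(\nabla)+Q_i$. Here $Q_i$ is a polynomial of degree $<d_i$ in the Dunkl operators, whose coefficients are combinations of elements of $W$ and holomorphic functions. The rational system has $Q_i=0$. The trigonometric systems [Ch] are of this type. So are the elliptic systems of [EFMV], by the geometric construction given there, up to conjugation by a unit times a product of powers of the $\alpha$. Such a conjugation affects neither transparency nor Definition 1.3.

We call $k$ {\it integral at} $\alpha$ if the numbers
$$b_j=j-m_\alpha k_{\alpha,-j},\qquad j=0,\dots,m_\alpha-1,\eqno(1.5.2)$$
are integers, pairwise incongruent modulo $m_\alpha$. For $m_\alpha=2$ this means that $k_{\alpha,1}\in\Z$. We say that $k$ is {\it non-integral} if it is integral at no $\alpha$.

Theorem 1.4 is proved in sections 2--4. In section 5 we deduce the next two statements.

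{\bf Theorem 1.6.} {\it Let $W$ be irreducible of rank $n\ge2$, and $k$ non-integral. For any deformation of a system of type $(W,k)$, one of the following holds:}

(a) {\it the free symbols are rational functions of $p$;}

(b) {\it they descend to a torus of dimension $n$, and $W$ is a Weyl group;}

(c) {\it they descend to an abelian variety isogenous to $\cc^n$, where $\cc$ is an elliptic curve, and the representation $V$ of $W$ is defined over $\F_\cc$.}

{\it For $W$ of type $H_3$, $H_4$, $I_2(5)$ or $I_2(m)$, $m\ge7$, only case} (a) {\it occurs.}

{\bf Theorem 1.7.} {\it Let $W$ be irreducible of rank $n\ge2$, and $k$ non-integral. Some system of type $(W,k)$ has a relativistic deformation if and only if $W$ is a Weyl group.}

{\bf (1.8) Remarks.} (a) We do not treat integral couplings, and we do not prove that case (c) occurs for every group that it allows.

(b) The steps in (1.2.2) are translations. Operators built from dilations, such as those of [BEF] for the groups $G(l,1,n)$, are not covered.

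(c) The non-relativistic limit cannot be left out of the hypotheses. In section 6 we exhibit commuting difference operators for $I_2(5)$, $H_3$ and $H_4$, with arbitrary coupling, whose step is tied to the periods of their coefficients.

\vskip 5mm
{\bf 2. Operators near a wall.}

{\bf 2.1.} Let $A$ be a commutative $\C$-algebra with a derivation $D$. Write $E(A)$ for the algebra of formal series $\sum_{j\ge0}\eta^ja_j$, $a_j\in A$, with the commutation rule
$$f\,\eta^j=\sum_{l\ge0}\binom{-j}{l}\,\eta^{j+l}\,D^lf,\qquad f\in A.\eqno(2.1.1)$$
These are the formal pseudo-differential operators of order $\le0$, with $\eta=-D^{-1}$. We call $a_0$ the {\it symbol}. The symbol map is a homomorphism with kernel $\eta E(A)=E(A)\eta$. An element with invertible symbol is invertible. The algebra $E(A)$ is commutative modulo $\eta^2$.

The following lemma is a form of Schur's classical argument [Sc].

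{\bf Lemma 2.2.} {\it Let $a,b\in E(A)$ both be congruent to $u+\eta\gamma Du$ modulo $\eta^2$, where $u,\gamma\in A$ and $Du$ is invertible.}

(i) {\it Each $f\in A$ is the symbol of exactly one $X\in E(A)$ such that $aX=Xb$. Each coefficient of $X$ is obtained by applying to $f$ a fixed operator in $A[D]$.}

(ii) {\it If $a=b$, then $f\mapsto X$ is an algebra isomorphism of $A$ onto the centralizer of $a$, and $X\equiv f+\eta\gamma Df$ modulo $\eta^2$.}

{\sc Proof:} Write $X=\sum\eta^jX_j$. The difference $aX-Xb$ always vanishes modulo $\eta^2$. By (2.1.1), the term $\eta^jX_j$ contributes $-j\,\eta^{j+1}Du\cdot X_j$ to it, modulo $\eta^{j+2}$. Hence, for $j\ge1$, the vanishing of the coefficient of $\eta^{j+1}$ expresses $X_j$ linearly through $X_0,\dots,X_{j-1}$ and their derivatives. This gives (i). If $a=b$, then (i) says that the symbol map is bijective on the centralizer, and the equation for $j=1$ reads $Du\,(\gamma Df-X_1)=0$. $\quad\square$

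{\bf 2.3.} From here until the end of section 3 we fix $\alpha\in R$. Let $D$ be the invariant vector field on $G$ given by $\alpha\in V^*\subset\g$.

Taylor expansion embeds $E(\oo)$ into $E(\C[[p]])$. Give degree 1 to $\eta$ and to the linear functions of $p$. Then (2.1.1) is homogeneous, so each non-zero element of $E(\oo)$ has a homogeneous component of lowest degree. We call it the {\it initial term}, and view it as a differential operator on $V$ by putting $\eta=1/\alpha(x)$ and $p=\partial$. Differential operators form a domain. Hence the initial term of a product is the product of the initial terms.

Let $H_1,\dots,H_n$ be a deformation. Call a point $x_0$ of the wall {\it good} if all the $\alpha^jH_{ij}$ are holomorphic at $x_0$. By (1.3.2) and Baire's theorem, the good points are dense in the part of the wall lying in our ball.

{\bf Lemma 2.4.} {\it For a good point $x_0$, the elements
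$$h_i=\sum_j\eta^j\,(\alpha^jH_{ij})|_{x=x_0}\ \in E(\oo)$$
commute. The initial term of $h_i$ is $L_i^\alpha$.}

{\sc Proof:} Put $\eta=\e/\alpha(x)$, and consider the series $\sum\eta^ja_j(x,p)$ with all $a_j$ holomorphic at $x_0$. For $\xi\in V$ we have
$$\e\partial_\xi(\eta^ja)=-j\,\alpha(\xi)\,\eta^{j+1}a+\eta^{j+1}\alpha(x)\,\partial_\xi a.$$
Since $\alpha(x_0)=0$, evaluation of the $a_j$ at $x_0$ carries $\e\partial_\xi$ to $-\alpha(\xi)\eta^2\partial_\eta$. It therefore carries the product (1.2.1) to the product (2.1.1), which proves the first claim.

Condition (1.3.3) says that the Taylor component of $H_{ij}$ of degree $l$ in $p$ vanishes for $j+l<d_i$, and equals $L_{ij}$ for $j+l=d_i$ (with $L_{i0}=P_i$). This is the second claim. $\quad\square$

\vskip 5mm
{\bf 3. Poles of the wave function.}

Let $G^\alpha$ be the Zariski closure of $\exp(\C\alpha)$ in $G$, and $\g^\alpha$ its Lie algebra. For a collection $f=(f_1,\dots,f_n)$ of elements of $\oo$, write $\rk_\alpha f$ for the rank of $df|_{\g^\alpha}$ at a generic point of $G$. It equals the transcendence degree of the $f_i$ over the field $\C(G/G^\alpha)$.

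{\bf Proposition 3.1.} {\it Let $h_1,\dots,h_n\in E(\oo)$ be commuting elements with initial terms $L_i^\alpha$ and symbols $f_i$. If $\rk_\alpha f\ge2$, then the wall $\{\alpha=0\}$ is transparent.}

The proof occupies 3.2--3.6. It is modelled on the relation between cuspidal spectral curves and Darboux transformations in one variable, cf. [DG], [Wi].

{\bf 3.2.} The Taylor series of $f_i$ starts with $P_i$. Renumber so that $P_1(\alpha)\ne0$. Then $D^{d_1}f_1$ is a unit of $\oo$; in particular $Df_1\neq0$. Apply Lemma 2.2(ii) to the field $\C(G)$ and to $a=h_1$. We obtain a function $\gamma\in\C(G)$ and a homomorphism $f\mapsto\hat f$ from $\C(G)$ to $E(\C(G))$ such that
$$\hat f\equiv f+\eta\gamma Df\pmod{\eta^2},\qquad\hat f_i=h_i.$$
Fix also $u\in\oo$ such that $Du$ is a unit.

The ring $\oo$ is regular, so its height one primes are principal. Call such a prime $\pp=(z)$ {\it critical} if it contains $Df_1$. There are finitely many critical primes. None of them is stable under $D$, because $D^{d_1}f_1$ is a unit. Thus $Dz\notin\pp$.

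Let $\pp$ be critical and let $\kappa$ be an algebraic closure of its residue field. Put $S=\kappa[[t]]$ and $\Omega=\kappa((t))$. The formula
$$f\mapsto\sum_l\,(D^lf\bmod\pp)\,t^l/l!\eqno(3.2.1)$$
embeds $\oo_\pp$ into $S$, and $\C(G)$ into $\Omega$. It carries $D$ to $d/dt$, and $z$ to a uniformizer. Therefore $S\cap\C(G)=\oo_\pp$. By Lemma 2.2, the map $f\mapsto\hat f$ extends to $\Omega$.

Let $B\subset S$ be the closed $\kappa$-subalgebra generated by $f_1,\dots,f_n$. The next proof uses the method of derivations of Ax [Ax].

{\bf Lemma 3.3.} {\it The algebra $B$ contains a non-zero ideal of $S$.}

{\sc Proof:} The series $v=f_1-f_1|_{t=0}$ is non-zero. Hence $S$ is finite over $\kappa[[v]]\subset B$, and $\Omega$ is a finite Galois extension of $\kappa((v))$. It suffices to show that $\Omega$ is the field of fractions of $B$. Suppose it is not. Then there is a continuous $\kappa$-automorphism $\sigma\ne1$ of $\Omega$ which fixes all the $f_i$. Put $\tau=\sigma(t)-t$, a non-zero element of $tS$.

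Let $r=\dim G$ and $s=\dim G^\alpha$. The embedding (3.2.1) is the $\Omega$-point $g=g_\pp\exp(t\alpha)$ of $G$, where $g_\pp\in G(\kappa)$ is the generic point of the divisor defined by $\pp$. Its image under $\sigma$ is $g'=g\,c$, where $c=\exp(\tau\alpha)$. We estimate the transcendence degree of the field $\C(g,g')=\C(g,c)$ in two ways.

The automorphism $\sigma$ fixes the $f_i$. It also fixes $\C(G/G^\alpha)$, since this field is killed by $D$ and so lies in $\kappa$. Thus $\C(g)$ and $\C(g')$ have a common subfield of transcendence degree $r-s+\rk_\alpha f$. It follows that
$$\td\C(g,g')\le r+s-\rk_\alpha f\le r+s-2.\eqno(3.3.1)$$

On the other hand, $\C(c)$ lies in $\C((\tau))$, and has transcendence degree $s$ by the definition of $G^\alpha$. Choose a transcendence basis of the residue field of $\pp$. The $r-1$ partial derivatives with respect to it extend to $\kappa$, and act on $\Omega$ coefficientwise. Together with $d/dt$, they give $r$ derivations of $\Omega$. Their restrictions to $\C(g)$ are linearly independent over $\Omega$: evaluate them on $z$ and on lifts of the basis, and reduce modulo $t$. The $\Omega$-linear combinations of these derivations which kill $\tau$ form a space of dimension at least $r-1$. By the chain rule they kill $\C((\tau))$. Hence $\C(g,c)$ has transcendence degree at least $r-1$ over $\C(c)$, and at least $r+s-1$ over $\C$. This contradicts (3.3.1). $\quad\square$

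{\bf Lemma 3.4.} {\it There is $C\in E(S)$, with non-zero symbol, such that $C^{-1}\hat u\,C\in E(S)$.}

{\sc Proof:} The homomorphism $f\mapsto\hat f$ is $\kappa$-linear, and each coefficient of $\hat f$ depends continuously on $f$, by Lemma 2.2(i). Since $\hat f_i=h_i\in E(S)$, we get $\hat f\in E(S)$ for all $f\in B$. Consider the right ideal
$$I=\{a\in E(S)\ |\ \hat fa\in E(S)\ \text{ for all } f\in S\}.$$
It is stable under left multiplication by $\hat u$. If $f$ lies in the ideal of Lemma 3.3, then $\hat f\in I$. So $I$ contains elements with non-zero symbol. Choose among them an element $C$ whose symbol has the least valuation.

Let $a\in I$. We can write $a=Cs_0+a_1\eta$ with $s_0\in S$ and $a_1\in E(S)$. Then $a_1\eta\in I$. Since $E(S)\cap E(\Omega)\eta=E(S)\eta$, this implies $a_1\in I$. Repeating the step, we find $a=C\sum_js_j\eta^j$. Thus $I=C\,E(S)$, and in particular $\hat u\,C\in C\,E(S)$. $\quad\square$

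{\bf Lemma 3.5.} {\it We have $\gamma\in\oo$. Moreover, there are a homomorphism $f\mapsto\check f$ from $\oo$ to $E(\oo)$, with $\check f\equiv f+\eta\gamma Df$ modulo $\eta^2$, and a non-zero $X\in E(\oo)$, such that $h_iX=X\check f_i$ for all $i$.}

{\sc Proof:} A rational function lies in $\oo$ if it lies in $\oo_\pp$ for every height one prime $\pp$. If $\pp$ is not critical, then $\gamma Df_1\in\oo$ gives $\gamma\in\oo_\pp$. Let $\pp$ be critical. The element $\tilde u=C^{-1}\hat u\,C\in E(S)$ is congruent to $\hat u$ modulo $\eta^2$. Hence $\gamma Du\in S$, and again $\gamma\in\oo_\pp$. Thus $\gamma\in\oo$.

Put $\check u=u+\eta\gamma Du\in E(\oo)$, and let $\check f$ be the element with symbol $f$ which commutes with $\check u$. By Lemma 2.2, this is defined compatibly over each of the rings $\oo$, $\oo_\pp$, $\C(G)$, $S$ and $\Omega$. The same lemma gives a unique $K\in E(\C(G))$ with symbol 1 such that $\hat uK=K\check u$. The element $K^{-1}\hat fK$ commutes with $\check u$ and has symbol $f$. Hence $\hat fK=K\check f$ for all $f$.

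We take $X=K\check\varphi$, where $\varphi$ is a high power of $Df_1$. Clearly $X\neq0$ and $h_iX=X\check f_i$. It remains to check that the coefficients of $X$ lie in each $\oo_\pp$.

If $\pp$ is not critical, Lemma 2.2 applies to $h_1$ over $\oo_\pp$. Hence $\hat u$ lies in $E(\oo_\pp)$, and then so do $K$ and $X$.

Let $\pp$ be critical, and let $c$ be the symbol of $C$. By Lemma 2.2, there is $U\in E(S)$ with symbol 1 such that $\tilde uU=U\check u$. Both $CU$ and $K\check c$ have symbol $c$ and solve the equation $\hat uY=Y\check u$ in $E(\Omega)$. Hence $K\check c=CU\in E(S)$. If the power is high enough, then $\varphi=c\,c'$ with $c'\in S$. It follows that $X=CU\check c'\in E(S)$. Since $S\cap\C(G)=\oo_\pp$, we are done. $\quad\square$

{\bf 3.6.} {\sc Proof of Proposition 3.1:} Let $\gamma_0$ be the value of $\gamma$ at the identity. For $\xi\in V$, choose $f\in\oo$ with Taylor series $p(\xi)+\cdots$. If $\xi\neq 0$, the initial term of $\check f$ is
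$$\partial_\xi+\gamma_0\,\alpha(\xi)/\alpha(x)=\alpha^{-\gamma_0}\circ\partial_\xi\circ\alpha^{\gamma_0}.$$
The initial term of $\check f_i$ commutes with all these operators. Hence it equals $\alpha^{-\gamma_0}\circ P(\partial)\circ\alpha^{\gamma_0}$ for some polynomial $P\ne0$. Since the symbol of $\check f_i$ is $f_i$, we have $P=P_i$.

Let $X_0$ be the initial term of $X$. Taking initial terms in $h_iX=X\check f_i$, we obtain
$$L_i^\alpha\circ X_0\circ\alpha^{-\gamma_0}=X_0\circ\alpha^{-\gamma_0}\circ P_i(\partial).$$
So $\psi=X_0(\alpha^{-\gamma_0}e^{p(x)})$ satisfies $L_i^\alpha\psi=P_i(p)\psi$. It is non-zero for generic $p$, and it has the form (1.1.1). $\quad\square$

{\bf Corollary 3.7.} {\it If the wall $\{\alpha=0\}$ is not transparent, then the free symbols of any deformation satisfy $\rk_\alpha F\le1$.}

{\sc Proof:} By Lemma 2.4 and Proposition 3.1, the functions $H_{i0}(x_0,\cdot)$ have $\rk_\alpha\le1$ for every good point $x_0$. This condition is the vanishing of $2\times2$ minors. By (1.3.1), it is preserved in the limit $x_0\to0$. $\quad\square$

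\vskip 5mm
{\bf 4. The group of momenta.}

We now prove Theorem 1.4. Regard $F=(F_1,\dots,F_n)$ as a rational map $G\dashrightarrow\C^n$. The Taylor series of $F_i$ starts with $P_i$, and the $P_i$ have non-zero Jacobian. Hence there is a dense Zariski open set $G^\circ\subset G$ on which $F$ is regular and $dF_g|_{V^*}$ is invertible. For $g\in G^\circ$, let $\pi_g:\g\to V^*$ be the projection along $\ker dF_g$. Since $\alpha\in\g^\alpha$, Corollary 3.7 says that
$$\pi_g(\g^\alpha)=\C\alpha\qquad\text{for all }\alpha\in R,\ g\in G^\circ.\eqno(4.1)$$

{\bf Lemma 4.2.} {\it For $g_0\in G^\circ$, the space $\n=\ker\pi_{g_0}$ is the Lie algebra of a connected algebraic subgroup $N\subset G$.}

{\sc Proof:} Put $\n^\alpha=\n\cap\g^\alpha$. By (4.1), we have $\g^\alpha=\C\alpha\oplus\n^\alpha$. Since $R$ is irreducible and $n\ge2$, the set $R\setminus\{\alpha\}$ spans $V^*$ for each $\alpha$. So the algebraic group generated by the $G^\beta$, $\beta\ne\alpha$, contains $\exp V^*$ and equals $G$. Therefore
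$$\n=\sum_{\beta\ne\alpha}\n^\beta.\eqno(4.2.1)$$

Near $g_0$, the fibre of $F$ through $g_0$ consists of the points $g=g_0\exp(\xi+\phi(\xi))$, $\xi\in\n$. Here $\phi$ is a holomorphic germ with values in $V^*$, and $\phi(0)=0$. At such a point we have $d\phi=-\pi_g|_\n$. In particular, $d\phi(0)=0$.

By (4.1), the derivative of $\phi$ along any vector of $\n^\alpha$ takes its values in $\C\alpha$. Hence, for $\alpha\ne\beta$, the mixed derivative along a vector of $\n^\alpha$ and a vector of $\n^\beta$ lies in $\C\alpha\cap\C\beta=0$. By (4.2.1), all second derivatives of $\phi$ vanish. Thus $\phi=0$.

It follows that the irreducible component $Y$ of the fibre through $g_0$ has dimension $\dim\n$, and that its closure $\overline Y$ is the Zariski closure of $g_0\exp\n$. The stabilizer of $\overline Y$ in $G$ is an algebraic group. It contains $\exp\n$ and has dimension at most $\dim Y$. Its identity component is the required $N$. $\quad\square$

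{\bf Lemma 4.3.} {\it The group $N$ has property} (ii) {\it of Theorem 1.4.}

{\sc Proof:} We have $\Lie(G/N)=V^*$. By (4.1), the image $\cc_\alpha$ of $G^\alpha$ in $G/N$ is a 1-dimensional algebraic subgroup with Lie algebra $\C\alpha$. Choose a basis $\alpha_1,\dots,\alpha_n$ of $V^*$ contained in $R$. Then $\prod_i\cc_{\alpha_i}\to G/N$ is an isogeny.

Let $\alpha=\sum c_i\alpha_i\in R$. The identity component of the preimage of $\cc_\alpha$ maps isogenously onto $\cc_\alpha$, and onto each $\cc_{\alpha_i}$ with $c_i\ne0$. Since $R$ is irreducible, all the groups $\cc_\alpha$ are isogenous to a single group $\cc$. Choosing isogenies $\cc\to\cc_{\alpha_i}$, we get an isogeny $\cc^n\to G/N$. The identity component of the preimage of $\cc_\alpha$ in $\cc^n$ is isogenous to $\cc$. So it is the image of a homomorphism $\cc\to\cc^n$, and its Lie algebra is spanned by a vector in $\End(\cc)^n$. $\quad\square$

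{\sc Proof of Theorem 1.4:} It remains to show that $N$ does not depend on $g_0$. Indeed, $dF$ then vanishes on $\n$ everywhere, so that $F$ is $N$-invariant.

If $\cc$ is the additive group, then $G/N$ is the vector group $V^*$, and the quotient map sends $\exp p$ to $p$. Since $\exp V^*$ is dense, there is at most one such map. If $\cc$ is not the additive group, then $N$ contains the unipotent part $G_u$ of $G$. The semi-abelian variety $G/G_u$ has only countably many connected algebraic subgroups. Thus the morphism $g\mapsto\ker\pi_g$, from the irreducible variety $G^\circ$ to a Grassmannian, has countable image. It is therefore constant. $\quad\square$

\vskip 5mm
{\bf 5. Reflection groups.}

We return to the notation of 1.5. The link between integral couplings and elementary eigenfunctions is well known, cf. [BC]. We prove the implication that we need.

{\bf Lemma 5.1.} {\it A system of type $(W,k)$ satisfies the assumptions of 1.1. If the wall $\{\alpha=0\}$ is transparent, then $k$ is integral at $\alpha$.}

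{\sc Proof:} Define the weight of a term $a(x)\partial^\nu w$ to be $|\nu|$ plus the order of the pole of $a$ along the wall. Expand a product of $d$ Dunkl operators by (1.5.1), and move the elements of $W$ to the right. Each factor adds at most 1 to the weight. Suppose that some factor contributes a summand attached to a form $\beta\ne\alpha$. The leftmost such summand is preceded only by elements of $W_\alpha$. It therefore creates no pole along our wall, and the weight is less than $d$.

Thus $L_i$ has weight at most $d_i$. Its part of weight $d_i$ is the radial part of $P_i(\nabla^\alpha)$, where $\nabla^\alpha$ denotes the Dunkl operators of the group $W_\alpha$. Put $m=m_\alpha$. Choose linear coordinates $(x',y)$ with $y=\alpha(x)$ and with $x'$ invariant under $W_\alpha$. Write $p=(p',c)$ and $P_i(p)=\tilde P_i(p',c^m)$. Then, with $b_j$ as in (1.5.2),
$$L_i^\alpha=\tilde P_i(\partial_{x'},M),\qquad M=y^{-m}\prod_{j=0}^{m-1}(y\partial_y-b_j).$$
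This proves the first claim.

Suppose that the wall is transparent. Take $p$ generic, and write the solution (1.1.1) as $e^{p'(x')}\phi(y)$, with $\phi$ in the space $y^\gamma e^{cy}\,\C[1/y]$. The operator $M$ preserves this space, and acts on the leading term at $y=\infty$ as $c^m$. So $M-a$ is injective on it for $a\ne c^m$. Choose $i$ with $P_i(\alpha)\ne0$. Then $c^m$ is a simple root of the polynomial $\tilde P_i(p',\cdot)-P_i(p)$. Cancelling the other linear factors, we get $M\phi=c^m\phi$.

Expand $\phi=\sum_{l\ge l_0}a_l\,y^{\gamma+l}$. For large $l$, the coefficient $a_l$ is $c^l/l!$ times a non-zero rational function of $l$, so it does not vanish. Hence the $m$ subseries with $l$ in a fixed class modulo $m$ are all non-zero. Each of them is again an eigenfunction of $M$, so its lowest exponent is one of the $b_j$. Therefore the $b_j$ lie in $\gamma+\Z$ and are pairwise incongruent modulo $m$. Finally, $b_0=0$. $\quad\square$

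{\sc Proof of Theorem 1.6:} The set $R$ is irreducible. Indeed, its span is $W$-stable, so it is $V^*$. Suppose that $R\subset U_1\cup U_2$ with $V^*=U_1\oplus U_2$. A reflection in $W_\alpha$ sends $\beta\in R$ to a form $\beta+c\alpha$ proportional to an element of $R$. So $c=0$ if $\alpha$ and $\beta$ lie in different summands. Hence both summands are $W$-stable, and one of them is zero.

By Lemma 5.1, Theorem 1.4 applies. Use the coordinates on $V^*$ which it provides, and let $w\in W_\alpha$ be a reflection. Consider the linear maps $g$ of $V^*$ such that $g\beta\in\C\cdot w\beta$ for all $\beta\in R$. Every $\beta$ is an eigenvector of $w^{-1}g$, so these maps form the line $\C w$, by irreducibility of $R$. But they are defined by linear equations over $\F_\cc$. Hence $cw\in GL_n(\F_\cc)$ for some $c\ne0$. The map $cw$ acts on $V^*/\C\alpha$ as the scalar $c$, so $c\in\F_\cc$. We conclude that $W\subset GL_n(\F_\cc)$.

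A finite reflection group defined over $\Q$ is a Weyl group. So the three kinds of groups $\cc$ give the cases (a), (b) and (c). A non-crystallographic Coxeter group has an element with real irrational trace, and this rules out (b) and (c). $\quad\square$

{\sc Proof of Theorem 1.7:} For a relativistic deformation, $G$ is a torus. Hence so is $G/N$, and $W$ is a Weyl group.

The converse is Cherednik's construction of the Macdonald operators, see [Ch], [Ma]. Let $W$ be a Weyl group, and take the parameters $q=e^\e$, $t_\alpha=q^{k_\alpha}$. Cherednik's commuting operators $Y^\lambda$, for $\lambda$ in the coroot lattice, have the form $1+\e D_\lambda+O(\e^2)$. Here the $D_\lambda$ are the trigonometric Dunkl--Cherednik operators. The coefficients of the $Y^\lambda$ are built from the factors mentioned after Definition 1.3. By averaging over $W$, choose an invariant Laurent polynomial $F_i$ whose Taylor series at the identity starts with $P_i$. Then $F_i(Y)=\e^{d_i}P_i(D)+O(\e^{d_i+1})$. The radial parts of the $F_i(Y)$ commute, and form a relativistic deformation of the trigonometric system. $\quad\square$

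\vskip 5mm
{\bf 6. The golden step.}

Let $W$ be of type $I_2(5)$, $H_3$ or $H_4$. Let $\widetilde W$ be the Weyl group of type $A_4$, $D_6$ or $E_8$ respectively, and $Q$ its root lattice. Put $\theta=(1+\sqrt5)/2$. We use the following facts, see [MP]. There are a self-adjoint endomorphism $\Theta$ of $Q$ with $\Theta^2=\Theta+1$, and an embedding of $W$ into the centralizer of $\Theta$ in $\widetilde W$. The $\theta$-eigenspace of $\Theta$ in $Q\otimes\C$ is the reflection representation $V$ of $W$. The orthogonal projection $\lambda\mapsto\lambda_V$ takes the roots of $\widetilde W$ to multiples of the roots of $W$. This embedding also underlies the reduction in [FK].

{\bf Proposition 6.1.} {\it For $q=e^{2\pi i\theta}$ and any $t\neq0$, the commutative algebra of Macdonald operators of $\widetilde W$, with steps in $Q$, embeds into the algebra of $W$-invariant difference operators on $V$. The resulting operators have meromorphic coefficients, whose poles lie on hyperplanes parallel to the walls.}

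{\sc Proof:} A Macdonald operator is a finite sum $\sum_{\lambda\in Q}a_\lambda(x)\,e^{\theta\partial_\lambda}$ on $Q\otimes\C$. The $a_\lambda$ are rational functions of the exponentials $e^{2\pi i(\beta,x)}$, $\beta\in Q$, with poles on translates of the root hyperplanes.

The operator $1-\Theta$ has the eigenvalue $\theta-\sqrt5$ on $V$, and the eigenvalue $\theta$ on $V^\perp$. Hence
$$\theta\lambda=\sqrt5\,\lambda_V+(1-\Theta)\lambda.$$
The last term lies in $Q$, so it is a period of all the coefficients. Since $V^\perp\cap Q=0$, the map $\lambda\mapsto\lambda_V$ is injective on $Q$, and the image of $V$ is Zariski dense in the torus on which the $a_\lambda$ are defined. Therefore
$$a(x)\,e^{\theta\partial_\lambda}\ \mapsto\ a|_V\cdot e^{\sqrt5\,\partial_{\lambda_V}}$$
is a well-defined injective homomorphism of algebras. It commutes with $W$. A root hyperplane of $\widetilde W$ meets $V$ in a wall, which gives the assertion about the poles. $\quad\square$

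This construction uses the arithmetic of $\theta$, and does not allow $q$ to vary continuously. Theorem 1.7 shows that no construction for these groups can give a family with a non-relativistic limit, in the sense of Definition 1.3, at non-integral coupling.

\vskip 8mm
\centerline{\bf References}

{\small

[Ax] J. Ax, On Schanuel's conjectures, {\it Ann. of Math.} {\bf 93} (1971), 252--268.

[BB] J.G.B. Byatt-Smith, H.W. Braden, On a functional equation of Ruijsenaars, {\it Theoret. and Math. Phys.} {\bf 133} (2002), 1619--1630.

[BC] Yu. Berest, O. Chalykh, Quasi-invariants of complex reflection groups, {\it Compositio Math.} {\bf 147} (2011), 965--1002.

[BEF] A. Braverman, P. Etingof, M. Finkelberg, Cyclotomic double affine Hecke algebras, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 53} (2020), 1249--1312.

[BMMM] H.W. Braden, A. Marshakov, A. Mironov, A. Morozov, On double-elliptic integrable systems. 1, {\it Nuclear Phys. B} {\bf 573} (2000), 553--572.

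[Ch] I. Cherednik, {\it Double Affine Hecke Algebras}, Cambridge University Press, 2005.

[DG] J.J. Duistermaat, F.A. Gr\"unbaum, Differential equations in the spectral parameter, {\it Comm. Math. Phys.} {\bf 103} (1986), 177--240.

[DO] C.F. Dunkl, E.M. Opdam, Dunkl operators for complex reflection groups, {\it Proc. London Math. Soc.} {\bf 86} (2003), 70--108.

[EFMV] P. Etingof, G. Felder, X. Ma, A. Veselov, On elliptic Calogero--Moser systems for complex crystallographic reflection groups, {\it J. Algebra} {\bf 329} (2011), 107--129.

[FK] A. Fring, C. Korff, Non-crystallographic reduction of generalized Calogero--Moser models, {\it J. Phys. A} {\bf 39} (2006), 1115--1131.

[He] G.J. Heckman, A remark on the Dunkl differential-difference operators, in: {\it Harmonic Analysis on Reductive Groups}, Progr. Math. {\bf 101}, Birkh\"auser, 1991, 181--191.

[Ma] I.G. Macdonald, {\it Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.

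[MP] R.V. Moody, J. Patera, Quasicrystals and icosians, {\it J. Phys. A} {\bf 26} (1993), 2829--2853.

[OS] T. Oshima, H. Sekiguchi, Commuting families of differential operators invariant under the action of a Weyl group, {\it J. Math. Sci. Univ. Tokyo} {\bf 2} (1995), 1--75.

[Ru] S.N.M. Ruijsenaars, Complete integrability of relativistic Calogero--Moser systems and elliptic function identities, {\it Comm. Math. Phys.} {\bf 110} (1987), 191--213.

[Sc] I. Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, {\it Sitzungsber. Berl. Math. Ges.} {\bf 4} (1905), 2--8.

[Wi] G. Wilson, Bispectral commutative ordinary differential operators, {\it J. Reine Angew. Math.} {\bf 442} (1993), 177--204.

}

\end{document}
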